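\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amstext}
\usepackage[a4paper,left=32mm,right=32mm,top=38mm,bottom=38mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\sph}{{\mathbb{S}}}
\newcommand{\cc}{{\mathcal{C}}}
\newcommand{\ff}{{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\escpr}[1]{\langle #1\rangle}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity of the isoperimetric profile]{Optimal regularity of the isoperimetric profile of a complete Riemannian manifold under convexity conditions}
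\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a complete $n$-dimensional Riemannian manifold with a convex function that is constant on no open set. We prove that its isoperimetric profile is non-decreasing and locally H\"older continuous of exponent $(n-1)/n$. Conversely, for $n\ge 3$, every function on $[0,1]$ with these two properties is, up to translations and a constant factor, a piece of the profile of a manifold with a strictly convex Lipschitz exhaustion function. A similar characterization holds for Hadamard manifolds, whose profiles need not be absolutely continuous. We also show that a lower Ricci bound makes the profile locally Lipschitz, without any non-collapsing assumption.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n\ge 2$ carrying a convex function that is constant on no open set. Our purpose is to determine exactly how regular the isoperimetric profile $I_M$ must be. Throughout the paper we write
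\[
\alpha:=\frac{n-1}{n},\qquad c_n:=n\,\omega_n^{1/n},
\]
where $\omega_n$ is the volume of the Euclidean unit ball, so that the profile of $\rr^n$ is $c_nv^\alpha$. We shall prove that
\begin{equation}
\label{eq:intro}
0\le I_M(v+h)-I_M(v)\le c_nh^\alpha+Ch^{1+1/n}
\end{equation}
for $h\ge 0$, locally uniformly in the volumes, and that no better local regularity holds in general.

Recall that $I_M(v)$ is the greatest lower bound for the perimeters of sets of volume $v$. Gallot \cite[Lemme~6.2]{gallot} gave a metric proof of its continuity on compact manifolds. Ritor\'e \cite[Thm.~3.1]{ritore}, see also \cite[Chap.~4]{ritore-book}, proved that $I_M$ is continuous and non-decreasing if $M$ has a smooth, strictly convex, Lipschitz exhaustion function. We denote by $\cc_n$ the class of these $n$-manifolds. It contains the Hadamard manifolds and, by Greene and Wu \cite{gw76}, the complete non-compact manifolds of positive sectional curvature. Ritor\'e noted that his theorem leaves room for a singular part in $I_M$, like the Cantor function or Minkowski's question mark function, and asked for conditions implying absolute continuity. Finer results are known when the Ricci curvature is bounded below and $M$ is \emph{non-collapsed}, meaning that the volumes of its unit balls are bounded away from zero. In that case Mu\~noz Flores and Nardulli \cite{mn} obtained local $\alpha$-H\"older continuity, and Antonelli, Pasqualetto, Pozzetta and Semola \cite{apps} proved a sharp second order differential inequality which implies local Lipschitz continuity, see also the survey \cite{pozzetta}. A collapsed manifold with $\Ric\ge 0$ is known to have vanishing profile, see \cite{abfp}. Whether the profile of a collapsed manifold with a negative lower Ricci bound is continuous was asked, even assuming that isoperimetric regions exist, by Nardulli and Pansu \cite[Question~3 of the arXiv version]{np} and again in \cite{mn}.

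Some hypothesis is needed. After an example with density by Adams, Morgan and Nardulli \cite{amn}, complete manifolds with discontinuous profile were found by Nardulli and Pansu \cite{np} and, in dimension two, by Papasoglu and Swenson \cite{ps}. In another direction, Grimaldi and Pansu \cite{gp} built complete metrics with vanishing profile, and surfaces with certain prescribed smooth profiles.

Our main result is Theorem~\ref{th:main}. Its only hypothesis is the existence, outside a compact set, of a locally Lipschitz function whose level sets have mean curvature bounded below in a weak sense. The conclusion is that $I_M$ is locally $\alpha$-H\"older continuous. In particular, Theorem~\ref{th:convex} gives \eqref{eq:intro} for convex functions that need not be smooth, strictly convex, Lipschitz or proper. The proof consists in changing the volume of a set by cutting it along a level set, or by adding or removing a ball. Lemma~\ref{lem:cut} controls the perimeter in all three operations. Cutting along level sets is the idea of \cite[Lemma~2.4]{ritore}, where it is applied to minimizers in compact sublevel sets, and the role of mean curvature is pointed out in \cite[Remark~2.5]{ritore}. The ball to be added is located by the averaging argument of \cite{gallot} and \cite[Lemma~2.1]{ritore}.

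The same tools show in Theorem~\ref{th:ricci} that the profile of a collapsed manifold with $\Ric\ge-(n-1)k^2$ is Lipschitz with the sharp constant $(n-1)k$. Together with \cite{apps}, this proves that a lower Ricci bound alone makes the profile locally Lipschitz. It answers the question of Nardulli and Pansu, and provides a condition of the kind requested by Ritor\'e.

In Section~\ref{sec:converse} we prove converse results. By Theorem~\ref{th:subadditive}, if $n\ge 3$ then every non-decreasing subadditive function $J$ with $0\le J(v)\le\eps_nv^\alpha$ is the profile of a manifold in $\cc_n$. Theorem~\ref{th:hadamard} prescribes the profile of a Hadamard manifold on an interval. The outcome is Theorem~\ref{th:characterization}: up to translations and a constant factor, the pieces of profiles of manifolds in $\cc_n$, $n\ge 3$, are \emph{exactly} the non-decreasing $\alpha$-H\"older functions, and those of Hadamard manifolds, $n\ge 2$, are \emph{exactly} the increasing $\alpha$-H\"older functions with Lipschitz inverse. The second description also applies to $\cc_2$, below the supremum of the profile. Hence, in every dimension and already for Hadamard manifolds, the exponent $\alpha$ is optimal and absolute continuity can fail. As in \cite{amn,np}, our examples contain a divergent sequence of almost independent pieces. In the Hadamard case these pieces are modelled on the flat islands in hyperbolic space introduced by Hass \cite{hass}.

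The constant $c_n$ in \eqref{eq:intro} is optimal as well, even at positive volumes, see Remark~\ref{rem:sharp}. For $n\ge 5$ this last assertion, and nothing else in the paper, relies on the recent preprints proving the Cartan--Hadamard conjecture. We do not determine the best constant $\eps_n$, nor do we describe the non-subadditive profiles on the whole half-line.

\section{Preliminaries}

All manifolds are smooth, connected, complete, without boundary, and of dimension $n\ge 2$. We write $|E|$ for the volume of a measurable set, $P(E)$ for its perimeter, $\ptl^*E$ for its reduced boundary and $H^m$ for Hausdorff measure. The distance to $x$ is $d_x$, and $B(x,r):=\{d_x<r\}$. The \emph{isoperimetric profile} is
\[
I_M(v):=\inf\{P(E):E\subset M,\ |E|=v\},\qquad 0\le v<|M|.
\]
We refer to \cite{maggi,ritore-book} for sets of finite perimeter. If $E$ has finite volume and perimeter, there are $u_i\in C_c^\infty(M)$ such that
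\begin{equation}
\label{eq:approx}
0\le u_i\le 1,\qquad u_i\to\chi_E\ \text{in }L^1\text{ and a.e.},\qquad \int_M|\nabla u_i|\to P(E),
\end{equation}
see \cite{mppp}. Suitable superlevel sets of the $u_i$ are smooth bounded sets approximating $E$ in volume and perimeter. If $E$ misses a neighborhood of a compact set $K$, multiplication by a fixed cut-off function allows us to take $u_i\in C_c^\infty(M\setminus K)$.

Let $U\subset M$ be open and $\Lambda\ge 0$. We say that a locally Lipschitz function $f:U\to\rr$ is \emph{$\Lambda$-mean convex} if $\nabla f\neq 0$ almost everywhere and
\[
\divv\big(\nabla f/|\nabla f|\big)\ge-\Lambda
\]
in the sense of distributions on $U$. The level sets of such a function have measure zero, since $\nabla f=0$ almost everywhere on each of them.

The following lemma is the basic tool of the paper.

\begin{lemma}
\label{lem:cut}
Let $E\subset M$ have finite volume and perimeter.
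\begin{enumerate}[\upshape(a)]
\item Let $K$ be a compact, possibly empty, set and let $f$ be $\Lambda$-mean convex on $M\setminus K$. If $E$ misses a neighborhood of $K$ then, for every $t\in\rr$,
\[
P(E\cap\{f\le t\})\le P(E)+\Lambda\,|E\cap\{f>t\}|.
\]
\item Let $B=B(x,r)$, and assume $\Delta d_x\le q$ in the sense of distributions on $B$, where $0\le q\in L^1(B)$. Then
\[
P(E\setminus B)\le P(E)+\int_{E\cap B}q,\qquad P(E\cup B)\le P(E)+\int_{B\setminus E}q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) put $q:=\Lambda$. In case (b) put $f:=-d_x$ and $t:=-r$, so that $B=\{f>t\}$. In both cases $X:=\nabla f/|\nabla f|$ satisfies $\divv X\ge-q$ on $\{f>t\}$.

Let $u:M\to[0,1]$ be smooth, with compact support in $M\setminus K$ in case (a). Let $\psi:\rr\to[0,1]$ be smooth, non-decreasing, and zero near $(-\infty,t]$. Then $u\,\psi(f)$ is Lipschitz with compact support in $\{f>t\}$, and so
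\[
\int u\,|\nabla\psi(f)|=\int\escpr{X,\nabla(u\,\psi(f))}-\int\psi(f)\escpr{X,\nabla u}\le\int_{\{f>t\}}qu+\int\psi(f)\,|\nabla u|.
\]
It follows that
\[
\int\big|\nabla\big(u\,(1-\psi(f))\big)\big|\le\int(1-\psi(f))\,|\nabla u|+\int u\,|\nabla\psi(f)|\le\int|\nabla u|+\int_{\{f>t\}}qu.
\]
Take $u=u_i$ as in \eqref{eq:approx}, let $\psi$ tend to $\chi_{(t,\infty)}$, and then let $i\to\infty$. The lower semicontinuity of the total variation gives (a) and the first inequality in (b). The choice $u=1-u_i$ gives the second one.
\end{proof}

A continuous function is \emph{convex} if it is convex along every geodesic. We denote by $\Min(f)$ the possibly empty set where $f$ attains its minimum. Local minima of a convex function are global. Hence $f$ is constant on no open set if and only if $\Min(f)$ has empty interior.

\begin{lemma}
\label{lem:examples}
\textup{(a)} A convex function $f:M\to\rr$ is $0$-mean convex on $M\setminus\Min(f)$. If $\Min(f)$ has empty interior, it is $0$-mean convex on $M$.

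\textup{(b)} If $M$ is non-compact and $\Ric\ge-(n-1)k^2$, with $k\ge 0$, then $M$ carries an $(n-1)k$-mean convex function.
\end{lemma}

\begin{proof}
(a) Convex functions are locally Lipschitz. By Greene and Wu \cite{gw73}, on any relatively compact open set $f$ is the uniform limit of smooth functions $f_i$ with $\nabla^2f_i\ge-\eps_i$, where $\eps_i\downarrow 0$. Restricting to geodesics we see that $\nabla f_i\to\nabla f$ wherever $f$ is differentiable. For $\delta>0$, put $W_i:=(\delta^2+|\nabla f_i|^2)^{1/2}$ and $X_i:=\nabla f_i/W_i$. Then $|X_i|\le 1$ and
\[
\divv X_i=W_i^{-1}\tr\big((\mathrm{Id}-X_i\otimes X_i)\,\nabla^2f_i\big)\ge-n\eps_i/\delta.
\]
Letting $i\to\infty$ and then $\delta\to 0$, we find that $\nabla f/|\nabla f|$, extended by zero where $\nabla f=0$, has non-negative divergence. By convexity, $\nabla f$ can only vanish on $\Min(f)$.

If $\Min(f)$ is not empty, it is a closed totally convex set. By Cheeger and Gromoll \cite[Thm.~1.6]{cg} it is the closure of a totally geodesic submanifold $N$, its relative interior, and so it lies in $\exp_p(T_pN)$ for $p\in N$. If its interior in $M$ is empty, then $\dim N<n$ and $|\Min(f)|=0$.

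(b) The Laplacian comparison theorem gives, for all $x$ and in the sense of distributions on $M$,
\begin{equation}
\label{eq:laplacian}
\Delta d_x\le(n-1)\big(k+d_x^{-1}\big).
\end{equation}
Hence the Busemann function $f:=\lim_{s\to\infty}(s-d_{\gamma(s)})$ of a ray $\gamma$ satisfies $\Delta f\ge-(n-1)k$. Moreover $|\nabla f|=1$ almost everywhere.
\end{proof}

We now evaluate the error terms of Lemma~\ref{lem:cut}(b) for small balls. Given a compact set $D$, there are $r_0\in(0,1)$ and $C>0$ such that $\Delta d_x\le q_x:=(n-1)/d_x+Cd_x$ on $B(x,r_0)$ for all $x\in D$. Let $r\le r_0$. Among the sets $A\subset B(x,r)$ of volume $h$, the integral of $1/d_x$ is largest for the ball $B(x,\rho)$, $\rho\le r$, of that volume. In normal coordinates, uniformly in $x\in D$,
\[
h=\omega_n\rho^n(1+O(\rho^2)),\qquad\int_{B(x,\rho)}\frac{n-1}{d_x}=n\omega_n\rho^{n-1}(1+O(\rho^2)).
\]
Therefore, for small $r_0$ and with a new constant $C$,
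\begin{equation}
\label{eq:ball}
\int_Aq_x\le c_n|A|^\alpha+Cr\,|A|\qquad\text{if }x\in D,\ r\le r_0,\ A\subset B(x,r).
\end{equation}

\begin{lemma}
\label{lem:add}
Let $M$ be any complete manifold and let $V<|M|$. There is $C>0$ such that
\[
I_M(v+h)\le I_M(v)+c_nh^\alpha+Ch^{1+1/n}\qquad\text{for }0\le v<v+h\le V.
\]
\end{lemma}

\begin{proof}
Take a compact set $D_0$ with $|D_0|>V$, and let $D$ be its closed $1$-neighborhood. Choose $r_0$ as above, so small that $|B(z,r)|\ge\omega_nr^n/2$ for $z\in D$ and $r\le r_0$. If $|E|=v$ and $r\le r_0$, Fubini's Theorem yields
\[
\int_D|B(x,r)\setminus E|\,dx\ge\int_{D_0\setminus E}|B(z,r)|\,dz\ge\tfrac12\,(|D_0|-V)\,\omega_nr^n.
\]
So $|B(x,r)\setminus E|\ge\theta r^n$ for some $x\in D$, where $\theta>0$ does not depend on $v$, $E$ or $r$.

If $h\le h_0:=\theta r_0^n$, take $r=(h/\theta)^{1/n}$, and then $s\le r$ with $|B(x,s)\setminus E|=h$. By Lemma~\ref{lem:cut}(b) and \eqref{eq:ball},
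\[
I_M(v+h)\le P(E\cup B(x,s))\le P(E)+c_nh^\alpha+C\theta^{-1/n}h^{1+1/n},
\]
and we take the infimum over $E$. If $h>h_0$, we apply this estimate at most $1+V/h_0$ times and enlarge $C$.
\end{proof}

Assume now that $M\in\cc_n$. This means that there is a Lipschitz function $f\in C^\infty(M)$ with positive definite Hessian and compact sublevel sets $C_r:=\{f\le r\}$. We normalize $\min f=0$. The minimum point is the only critical point, and so the level sets $\ptl C_r$, $r>0$, are spheres. Let $I_r(v)$ be the infimum of $P(E)$ over the sets $E\subset C_r$ of volume $v$. It is attained by compactness, and it is non-decreasing in $v$ by Lemma~\ref{lem:cut}(a). By \cite[Lemma~2.2]{ritore}, $I_r(v)$ decreases to $I_M(v)$ as $r\to\infty$. Since the increment of a non-decreasing function is at least the integral of its derivative,
\begin{equation}
\label{eq:increment}
I_M(v+h)-I_M(v)\ge\limsup_{r\to\infty}\int_v^{v+h}I_r'.
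\end{equation}

\begin{lemma}
\label{lem:variation}
Let $M\in\cc_n$, and assume that $\lambda:=I_r'(v)$ exists at some $v\in(0,|C_r|)$. Let $E\subset C_r$ satisfy $|E|=v$ and $P(E)=I_r(v)$, and put $\Sigma:=\ptl^*E$. For every smooth vector field $Y$ with $\escpr{Y,\nabla f}\ge 0$ on $\ptl C_r$ we have
\[
\int_\Sigma\divv_\Sigma Y\,dH^{n-1}\le\lambda\int_\Sigma|Y|\,dH^{n-1}.
\]
\end{lemma}

\begin{proof}
The flow $\Phi_s$ of $-Y$ maps $C_r$ into itself for $s\ge 0$. Hence $P(\Phi_s(E))\ge I_r(|\Phi_s(E)|)$, with equality at $s=0$. Taking right derivatives at $s=0$ we get $\int_\Sigma\divv_\Sigma Y\le\lambda\int_\Sigma\escpr{Y,\nu}$, where $\nu$ is the outer unit normal. The result follows since $\lambda\ge 0$.
\end{proof}

Our last lemma concerns the pieces used in the proof of Theorem~\ref{th:subadditive}. Let $n\ge 3$, let $(\sph,\sigma)$ be the unit $(n-1)$-sphere, and let $\kappa:=n\omega_n$ be its volume. Consider a relatively compact open set $E\subset(0,\infty)\times\sph$ with smooth boundary, and let $(\nu_t,\nu_\sph)$ be its unit normal in the product metric. For a locally bounded Borel function $w\ge 0$ define
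\begin{equation}
\label{eq:PV}
V_w(E):=\int_Ew^{n-1},\qquad P_w(E):=\int_{\ptl E}w^{n-2}\big(w^2\nu_t^2+|\nu_\sph|^2\big)^{1/2}\,dH^{n-1},
\end{equation}
where the measures are those of the product metric. These are the volume and the perimeter of $E$ for the possibly degenerate metric $dt^2+w^2\sigma$. Given $0<\tau<\ell$ and $\rho>0$, put
\begin{equation}
\label{eq:phi}
\varphi(t):=\begin{cases}0,&t\le\tau,\\ \min\{t-\tau,\rho\},&\tau<t\le\ell,\\ 2\varphi(\ell)+t-\ell,&t>\ell.\end{cases}
\end{equation}
The metric $dt^2+\varphi^2\sigma$ describes a capped tube that widens abruptly at $t=\ell$.

\begin{lemma}
\label{lem:tube}
There is $c>0$, depending only on $n\ge 3$, such that every $E$ as above satisfies at least one of the inequalities
\begin{align}
P_\varphi(E)&\ge c\,V_\varphi(E)^\alpha,\label{eq:alt1}\\
P_\varphi(E)&\ge\kappa\rho^{n-1}+c\,V_\varphi(E\cap\{t>\ell\})^\alpha.\label{eq:alt2}
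\end{align}
\end{lemma}

\begin{proof}
Let $A(t)$ and $Q(t)$ be the volume and the perimeter of the slice $E_t\subset\sph$ in the metric $\varphi(t)^2\sigma$. Let $p(t)$ be the contribution of $\ptl E\cap((t,\infty)\times\sph)$ to $P_\varphi(E)$, so that $p(\tau)=P_\varphi(E)$.

If $x\in E_t$, the half-line $(t,\infty)\times\{x\}$ meets $\ptl E$. By the area formula, the $\sigma$-volume of $E_t$ is at most the integral of $|\nu_t|$ over the part of $\ptl E$ above $t$. As $\varphi$ is non-decreasing and doubles at $\ell$,
\begin{equation}
\label{eq:vertical}
A(t)\le p(t)\quad\text{for all }t,\qquad A(t)\le p(t)-\tfrac12\,p(\ell)\quad\text{for }t\le\ell.
\end{equation}
The coarea formula on $\ptl E$ and the isoperimetric inequality of the sphere give
\begin{equation}
\label{eq:horizontal}
\int_{t_1}^{t_2}Q\le p(t_1)-p(t_2),\qquad Q\ge c'\min\{A,\kappa\varphi^{n-1}-A\}^\beta,
\end{equation}
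where $\beta:=(n-2)/(n-1)$ and $c'=c'(n)>0$.

Let $\Theta:=\{t>\tau:A(t)>\kappa\varphi(t)^{n-1}/2\}$, and let $Z:=[\tau+\rho,\ell]$, which may be empty. Fix $t_0\in\{\tau,\ell\}$. On $(t_0,\infty)$ we have $A\le p(t_0)$, and outside $\Theta$ also $A\le p(t_0)^{1-\beta}Q/c'$. Since $2-\beta=1/\alpha$,
\begin{equation}
\label{eq:volume}
V_\varphi(E\cap\{t>t_0\})=\int_{t_0}^\infty A\le\frac{p(t_0)^{1/\alpha}}{c'}+p(t_0)\,|\Theta\cap(t_0,\infty)|.
\end{equation}
On $\Theta\cap(t_0,\infty)$ we have $\kappa\varphi^{n-1}\le 2p(t_0)$. On $(\tau,\infty)\setminus Z$ the function $\varphi$ is injective and piecewise linear with slope one. Hence
\begin{equation}
\label{eq:offZ}
|(\Theta\setminus Z)\cap(t_0,\infty)|\le(2p(t_0)/\kappa)^{1/(n-1)}.
\end{equation}
For $t_0=\ell$, \eqref{eq:volume} and \eqref{eq:offZ} give $\frac12p(\ell)\ge c\,V_\varphi(E\cap\{t>\ell\})^\alpha$. Thus \eqref{eq:alt2} holds unless
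\[
\delta:=\kappa\rho^{n-1}+\tfrac12\,p(\ell)-p(\tau)>0.
\]
In that case put $y(t):=\int_\tau^tQ\le p(\tau)-p(t)$. By \eqref{eq:vertical}, $\kappa\rho^{n-1}-A(t)\ge\delta+y(t)$ on $Z$. By \eqref{eq:horizontal}, $y'\ge c'(\delta+y)^\beta$ almost everywhere on $\Theta\cap Z$. Therefore
\[
c'\,|\Theta\cap Z|\le\int_\tau^\infty\frac{y'}{(\delta+y)^\beta}\,dt\le\int_0^{p(\tau)}\frac{dy}{y^\beta}=(n-1)\,p(\tau)^{1/(n-1)}.
\]
Together with \eqref{eq:volume} and \eqref{eq:offZ} for $t_0=\tau$, this proves \eqref{eq:alt1}.
\end{proof}

\section{Proof of the main result}

We first prove the general theorem, and then apply it under convexity and curvature conditions.

\begin{theorem}
\label{th:main}
Let $M$ be a complete $n$-dimensional Riemannian manifold. Assume that, for some compact set $K$ and some $\Lambda\ge 0$, there is a $\Lambda$-mean convex function on $M\setminus K$. Then $I_M$ is H\"older continuous of exponent $\alpha=(n-1)/n$ on $[0,V]$ for every $V<|M|$. If $K=\emptyset$, there is $C=C(M,V)$ such that
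\begin{equation}
\label{eq:main}
-\Lambda h\le I_M(v+h)-I_M(v)\le c_nh^\alpha+Ch^{1+1/n}\qquad\text{for }0\le v<v+h\le V.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound for $I_M(v+h)-I_M(v)$ is Lemma~\ref{lem:add}, whatever $K$ is. For the lower bound we may assume $v>0$. Let $f$ be the given function, and let $E$ be a set of finite perimeter and volume $v+h$.

Suppose first that $K=\emptyset$. The function $t\mapsto|E\cap\{f\le t\}|$ is continuous, with limits $0$ and $v+h$ at $-\infty$ and $+\infty$. So it takes the value $v$, and Lemma~\ref{lem:cut}(a) gives $I_M(v)\le P(E)+\Lambda h$. This proves \eqref{eq:main}.

In general, take $r_0$ as in \eqref{eq:ball} for $D=K$, and cover $K$ by balls $B(x_j,r_0)$ with $x_1,\dots,x_N\in K$. For $j=1,\dots,N$ in turn, remove from the set the ball $B(x_j,r)$, letting $r$ grow from $0$ to $r_0$, and stop as soon as the volume equals $v$. By Lemma~\ref{lem:cut}(b) and \eqref{eq:ball}, each stage increases the perimeter by at most $c_nh^\alpha+Ch$. If the volume is still larger than $v$ after the last stage, the remaining set misses a neighborhood of $K$, and we cut it along a level set of $f$ as before. In either case
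\[
I_M(v)\le P(E)+N(c_nh^\alpha+Ch)+\Lambda h.
\]
Taking the infimum over $E$ completes the proof.
\end{proof}

\begin{theorem}
\label{th:convex}
Let $f$ be a convex function on a complete manifold $M$. If $f$ is constant on no open set, then $I_M$ is non-decreasing and satisfies \eqref{eq:main} with $\Lambda=0$. If $\Min(f)$ is compact, for instance if $f$ is an exhaustion function, then $I_M$ is locally $\alpha$-H\"older continuous.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:examples}(a) and Theorem~\ref{th:main}, with $K=\emptyset$ and $K=\Min(f)$, respectively.
\end{proof}

Besides the class $\cc_n$, the first statement covers, for example, the product $N\times\rr$ for an arbitrary complete manifold $N$.

\begin{theorem}
\label{th:ricci}
Let $M$ be a complete $n$-dimensional manifold with $\Ric\ge-(n-1)k^2$, where $k\ge 0$. Then $I_M$ is continuous on $[0,|M|)$ and locally Lipschitz on $(0,|M|)$. If $\inf_{x\in M}|B(x,1)|=0$, then
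\begin{equation}
\label{eq:lipschitz}
|I_M(v+h)-I_M(v)|\le(n-1)k\,h\qquad\text{for }0\le v<v+h<|M|.
\end{equation}
\end{theorem}

\begin{proof}
Continuity follows from Theorem~\ref{th:main}, with $K=M$ if $M$ is compact, and by Lemma~\ref{lem:examples}(b) otherwise. If $M$ is non-collapsed, then $I_M$ is positive on $(0,|M|)$ and $\psi:=I_M^{1/\alpha}$ satisfies $\psi''\le nk^2\psi^{(2-n)/n}$ in the sense of distributions, see \cite[Thm.~1.1]{apps} and \cite{pozzetta}. So $I_M$ is locally Lipschitz in that case.

It remains to prove \eqref{eq:lipschitz}. A collapsed manifold is non-compact, so Lemma~\ref{lem:examples}(b) and \eqref{eq:main} give $I_M(v+h)-I_M(v)\ge-(n-1)kh$. Take points $x_i$ with $|B(x_i,1)|\to 0$. By the Bishop--Gromov inequality, $|B(x_i,R)|\to 0$ for every $R$. Given $E$ of volume $v$ and finite perimeter, choose balls $B_i$ centered at $x_i$ with $|B_i\setminus E|=h$. Lemma~\ref{lem:cut}(b) and \eqref{eq:laplacian} give
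\[
I_M(v+h)\le P(E)+(n-1)kh+(n-1)\int_{B_i\setminus E}d_{x_i}^{-1}.
\]
Let $0<\delta<1<R$, and split the last integral at the distances $\delta$ and $R$. Using Bishop's upper bound for the volume element on $B(x_i,\delta)$ we get
\[
\int_{B_i\setminus E}d_{x_i}^{-1}\le C(n,k)\,\delta^{n-1}+\frac{|B(x_i,R)|}{\delta}+\frac hR.
\]
Let $i\to\infty$, and then $\delta\to 0$ and $R\to\infty$. We obtain $I_M(v+h)\le P(E)+(n-1)kh$, and \eqref{eq:lipschitz} follows.
\end{proof}

\begin{remark}
The constant in \eqref{eq:lipschitz} is sharp. The complete cusp $dt^2+e^{2kt}g_0$ over a flat torus $(T^{n-1},g_0)$, $k>0$, is collapsed and has profile $(n-1)kv$, see \cite{gp}.
\end{remark}

Hadamard manifolds and surfaces obey one further restriction, which we need for the characterization in the next section. The proof of part (a) combines Kleiner's use of minimizers in large balls \cite{kleiner} with the classical monotonicity formula \cite[\S17]{simon}.

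\begin{theorem}
\label{th:slope}
Let $0<a<b$. Assume that either
\begin{enumerate}[\upshape(a)]
\item $M$ is a Hadamard manifold, or
\item $M\in\cc_2$ and $I_M(b)<\sup I_M$.
\end{enumerate}
Then there is $\lambda_0>0$ such that $I_M(v+h)-I_M(v)\ge\lambda_0h$ for $a\le v<v+h\le b$.
\end{theorem}

\begin{proof}
By \eqref{eq:increment}, it is enough to bound $I_r'$ from below at the points of $[a,b]$ where it exists, uniformly for large $r$.

(a) Let $E$, $\Sigma$ and $\lambda$ be as in Lemma~\ref{lem:variation}. Fix $x\in\Sigma\subset C_r$ and write $d=d_x$. Let $\xi$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $s>0$, the field $Y:=\xi(d/s)\,\nabla(d^2/2)$ satisfies $\escpr{Y,\nabla f}\ge 0$ on $\ptl C_r$, because $f$ is convex and $f(x)\le r$. Since $\nabla^2(d^2/2)\ge 1$,
\[
\divv_\Sigma Y\ge(n-1)\,\xi(d/s)+(d/s)\,\xi'(d/s).
\]
By Lemma~\ref{lem:variation}, $m(s):=\int_\Sigma\xi(d/s)$ satisfies $(n-1)m-sm'\le\lambda sm$. So $e^{\lambda s}s^{1-n}m(s)$ is non-decreasing. Letting $\xi$ tend to $\chi_{[0,1)}$, the same is true of $e^{\lambda s}s^{1-n}H^{n-1}(\Sigma\cap B(x,s))$, which tends to $\omega_{n-1}$ as $s\to 0$. Thus $e^{\lambda s}s^{1-n}P(E)\ge\omega_{n-1}$ for all $s>0$. Choosing $s$ with $\omega_{n-1}s^{n-1}=eP(E)$ we get
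\[
\lambda\ge\frac1s\ge\bigg(\frac{\omega_{n-1}}{e\,I_r(b)}\bigg)^{1/(n-1)}.
\]
The right-hand side is positive and non-decreasing in $r$.

(b) Let $L$ be the Lipschitz constant of $f$. As $|\nabla f|$ increases along gradient lines, $|\nabla f|\ge c_0>0$ outside $C_1$. The field $X=\nabla f/|\nabla f|$ has positive divergence, so the length $l(t)$ of the circle $\ptl C_t$ is increasing. By the coarea formula $|M|=\infty$. Using the sets $C_t$ as competitors we get $\sup I_M\le\sup l$. We can therefore fix $p$ and $T>1$ with $I_M(b)<p<l(T)$.

Assume, by contradiction, that there are $r_i\to\infty$ and $v_i\in[a,b]$ with $\lambda_i:=I_{r_i}'(v_i)\to 0$. Let $E_i$ be corresponding minimizers and $\Sigma_i:=\ptl^*E_i$. For large $i$ we have $P(E_i)\le p$.

Lemma~\ref{lem:variation} with $Y=\nabla f$ gives $\int_{\Sigma_i}\tr_{\Sigma_i}\nabla^2f\le\lambda_iLp$. As $\nabla^2f>0$, the perimeter of $E_i$ in any compact set tends to zero. So every $L^1_{\mathrm{loc}}$ subsequential limit of the $E_i$ has zero perimeter and finite volume, and hence is empty. In particular $|E_i\cap C_T|\to 0$.

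Next take $Y=\psi(f)\nabla f$, where $\psi(t)=\int_{-\infty}^t\xi$ and $0\le\xi\in C_c^\infty(\rr)$. We get
\[
\int_{\Sigma_i}\xi(f)\,|\nabla_{\Sigma_i}f|^2\le\lambda_iLp\int_\rr\xi.
\]
This is an inequality between measures on $\rr$. Applied to $S_i:=f(\Sigma_i)$, it gives $\int_{\Sigma_i}|\nabla_{\Sigma_i}f|^2\le\lambda_iLp\,|S_i|$. By the area formula and Schwarz's inequality,
\[
|S_i|^2\le\bigg(\int_{\Sigma_i}|\nabla_{\Sigma_i}f|\bigg)^2\le\lambda_iLp^2\,|S_i|,
\]
and so $|S_i|\to 0$. The divergence theorem for $X$ on $E_i\setminus C_t$ shows that $H^1(E_i\cap\ptl C_t)\le p$ for almost every $t$. For almost every $t\notin S_i$, the slice $E_i\cap\ptl C_t$ has no boundary in the circle $\ptl C_t$, so its length is $0$ or $l(t)$. The second value is excluded for $t>T$. By the coarea formula, $|E_i\setminus C_T|\le p\,|S_i|/c_0\to 0$. Hence $|E_i|\to 0$, which contradicts $v_i\ge a$.
\end{proof}

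\section{Proof of the converse results}
\label{sec:converse}

In dimension at least three we can prescribe the profile at all volumes.

\begin{theorem}
\label{th:subadditive}
For every $n\ge 3$ there is $\eps_n>0$ with the following property. Let $J:[0,\infty)\to[0,\infty)$ be non-decreasing, with $J(v+h)\le J(v)+J(h)$ and $J(v)\le\eps_nv^\alpha$ for all $v,h\ge 0$. Then there is $M\in\cc_n$ such that $I_M=J$.
\end{theorem}

\begin{proof}
Let $c$ be the constant of Lemma~\ref{lem:tube}, which we may take smaller than $c_n$, and put $\eps_n:=5^{1-n}c$. The function $J$ is continuous, since $0\le J(v+h)-J(v)\le\eps_nh^\alpha$.

\emph{Step 1: the metric.} Choose positive numbers $v_j$, $j\ge 1$, so that every $v>0$ is the limit of a subsequence. Let $\varphi_j$ be the function \eqref{eq:phi} whose parameters are determined by
\[
\tau_j=j+1,\qquad\kappa\rho_j^{n-1}=J(v_j+1/j)+1/j,\qquad\kappa\int_0^{\ell_j}\varphi_j^{n-1}=v_j.
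\]
Given a small $\eta_j\in(0,1)$, averaging $\varphi_j$ over $[t,t+\eta_j]$ against a smooth kernel produces a smooth non-decreasing function $\tilde\varphi_j$ with
\[
\varphi_j(t)\le\tilde\varphi_j(t)\le\varphi_j(t+\eta_j)\le 2\varphi_j(t)+2\eta_j.
\]
It vanishes for $t\le j$, and $\tilde\varphi_j(t)/t$ is bounded by a constant independent of $\eta_j$.

Let $D_j\subset\sph$ be pairwise disjoint open caps. Let $\zeta_j>0$ be given by $\Psi_j^*\sigma=\zeta_j^2\sigma$, where $\Psi_j$ is a conformal dilation of $\sph$ expanding at the center of $D_j$. We have $\int_\sph\zeta_j^{n-1}=\kappa$. As the dilation factor grows, $\zeta_j$ tends to zero uniformly outside $D_j$. We require
\begin{equation}
\label{eq:requirements}
\tilde\varphi_j(t)\,\zeta_j(x)\le 2^{-j}t\quad\text{for }x\notin D_j,\qquad 2\eta_j\max\zeta_j\le 1.
\end{equation}
The first condition holds if the dilation factor is large, and the second if $\eta_j$ is then taken small. Let $M$ be $\rr^n$ with the metric given in polar coordinates by
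\[
dt^2+w^2\sigma,\qquad w(t,x):=t+\sum_{j\ge 1}\tilde\varphi_j(t)\,\zeta_j(x).
\]
The sum is locally finite and $w=t$ for $t\le 1$. So the metric is smooth. It is complete, since $t$ is the distance to the origin. The exhaustion function $f:=(1+t^2)^{1/2}$ is smooth and $1$-Lipschitz. Its Hessian is the identity at the origin, and elsewhere it equals $f''dt^2+f'w\,(\ptl_tw)\,\sigma$, which is positive definite as $\ptl_tw\ge 1$. Thus $M\in\cc_n$. By \eqref{eq:requirements},
\begin{equation}
\label{eq:w}
\begin{aligned}
&\varphi_j\zeta_j\le w\le 2t+\tilde\varphi_j\zeta_j\le 3t+2\varphi_j\zeta_j&&\text{if }x\in D_j,\\
&w\le 2t&&\text{if }x\notin\textstyle\bigcup_jD_j.
\end{aligned}
\end{equation}

\emph{Step 2: $I_M\le J$.} Put $T_j:=(0,\ell_j)\times D_j$ and $T_j':=(0,\ell_j-\eta_j)\times D_j$. From \eqref{eq:w} and Minkowski's inequality in $L^{n-1}$, measuring $D_j$ and $\ptl D_j$ with $\sigma$, we get
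\begin{align*}
|T_j'|&\ge\int_{D_j}\zeta_j^{n-1}\cdot\int_0^{\ell_j-\eta_j}\varphi_j^{n-1},\\
|T_j|^{\frac1{n-1}}&\le 2\ell_j\,(\ell_j|D_j|)^{\frac1{n-1}}+\bigg(\kappa\int_0^{\ell_j+\eta_j}\varphi_j^{n-1}\bigg)^{\frac1{n-1}},\\
P(T_j')&\le\Big(2\ell_j|D_j|^{\frac1{n-1}}+\kappa^{\frac1{n-1}}\rho_j\Big)^{n-1}+\ell_j(2\ell_j)^{n-2}H^{n-2}(\ptl D_j).
\end{align*}
The right-hand sides involve only the data of index $j$. Since $n\ge 3$, $H^{n-2}(\ptl D_j)$ tends to zero with the radius of $D_j$. We choose first $D_j$ small, then the dilation factor large, and finally $\eta_j$ small, so that \eqref{eq:requirements} holds and
\begin{equation}
\label{eq:Tj}
v_j-1/j\le|T_j'|\le|T_j|\le v_j+1/j,\qquad P(T_j')\le\kappa\rho_j^{n-1}+1/j.
\end{equation}
Then $I_M(|T_j'|)\le J(v_j+1/j)+2/j$. As $I_M$ and $J$ are continuous, $I_M\le J$.

\emph{Step 3: $I_M\ge J$.} We must show that $P(E)\ge J(|E|)$. Removing a small ball around the origin and approximating, we may assume that $E$ is a smooth relatively compact open subset of $(0,\infty)\times\sph$. Put $w_0:=t$ and $w_j:=\varphi_j\zeta_j$. Only finitely many of these functions are non-zero on $\overline E$, and $w\ge\sum_{j\ge 0}w_j$. Since $n\ge 3$, the integrand of $P_w$ in \eqref{eq:PV} is $w$ times a non-decreasing function of $w$. So it is superadditive in $w$, and
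\[
P(E)=P_w(E)\ge\sum_{j\ge 0}P_{w_j}(E).
\]
The Euclidean isoperimetric inequality gives $P_{w_0}(E)\ge c\,V_{w_0}(E)^\alpha$. For $j\ge 1$, the map $(t,x)\mapsto(t,\Psi_j(x))$ transforms $P_{w_j}$ and $V_{w_j}$ into $P_{\varphi_j}$ and $V_{\varphi_j}$, so that Lemma~\ref{lem:tube} applies. Let $\ff$ be the finite set of indices $j\ge 1$ for which \eqref{eq:alt1} fails. Put $V_j:=V_{w_j}(E\cap\{t>\ell_j\})$ for $j\in\ff$, and $V_j:=V_{w_j}(E)$ for all other $j\ge 0$. Then
\[
P(E)\ge\sum_{j\in\ff}\kappa\rho_j^{n-1}+c\sum_{j\ge 0}V_j^\alpha.
\]
On the other hand, \eqref{eq:w} gives $w\le 5\max\{w_0,w_j\}$ over $D_j$, and $w\le 2w_0$ away from the caps. Hence
\[
|E|\le\sum_{j\in\ff}|T_j|+5^{n-1}\sum_{j\ge 0}V_j.
\]
By \eqref{eq:Tj}, $J(|T_j|)\le\kappa\rho_j^{n-1}$. The hypotheses on $J$ now imply
\[
J(|E|)\le\sum_{j\in\ff}\kappa\rho_j^{n-1}+5^{n-1}\eps_n\sum_{j\ge 0}V_j^\alpha\le P(E).\qedhere
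\]
\end{proof}

We turn to Hadamard manifolds. Let $\gamma_n\le c_n$ be the largest constant such that $P(E)\ge\gamma_n|E|^\alpha$ for all sets of finite volume in all $n$-dimensional Hadamard manifolds. The next proof only uses that $\gamma_n>0$, which is due to Hoffman and Spruck \cite{hs}, see also \cite{croke}.

\begin{theorem}
\label{th:hadamard}
Let $n\ge 2$ and $\lambda>0$. Let $G:[0,b]\to\rr$ satisfy $G(0)=0$ and
\[
\lambda h\le G(v+h)-G(v)\le\gamma_nh^\alpha\qquad\text{for }0\le v<v+h\le b.
\]
Then, for every sufficiently large $a$, there is an $n$-dimensional Hadamard manifold $M$ such that
\[
I_M(a+v)=c_na^\alpha+G(v)\qquad\text{for all }v\in[0,b].
\]
\end{theorem}

\begin{proof}
The symbol $o(1)$ stands for quantities tending to zero as $a\to\infty$, at a rate depending only on $n$ and $G$. We assume that $\mu:=2c_na^{-1/n}\le\lambda$. Choose $v_j\in[0,b]$, $j\ge 1$, so that every point of $[0,b]$ is the limit of a subsequence. Put
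\[
p_j:=c_na^\alpha+G(v_j)+2^{-j},\qquad p:=c_na^\alpha+G(b)+1.
\]

\emph{Step 1: the islands.} Let $u$ be a smooth non-decreasing function equal to $1$ near $0$. The rotationally symmetric metric
\[
g_u:=u(\rho)^{-2}d\rho^2+\rho^2\sigma
\]
has non-positive curvature, since its sectional curvatures lie between $-uu'/\rho$ and $(1-u^2)/\rho^2$. The same formula with $u=(1+k^2\rho^2)^{1/2}$ gives the metric of constant curvature $-k^2$, where $\rho=\sinh(ks)/k$ and $s$ is the distance to the center.

Define $R_j$ by $n\omega_nR_j^{n-1}=p_j$. Since $\lambda\ge\mu$ we have $p_j>c_n(a+v_j)^\alpha$. Hence
\[
\theta_j:=\frac{\omega_nR_j^n}{a+v_j}>1,\qquad\text{and}\quad\theta_j=1+o(1).
\]
The $g_u$-volume of $T_j:=\{\rho\le R_j\}$ is $n\omega_n\int_0^{R_j}\rho^{n-1}u^{-1}d\rho$. This integral is larger than $a+v_j$ for $u\equiv 1$, and smaller for $u\equiv\theta_j^2$. By continuity there is a smooth non-decreasing function $u_j:[0,R_j]\to[1,\theta_j^2]$, equal to $1$ near $0$ and constant near $R_j$, for which
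\[
|T_j|=a+v_j,\qquad P(T_j)=p_j.
\]
Every set $F\subset T_j$ then satisfies
\begin{equation}
\label{eq:island}
P(F)\ge(1-o(1))\,c_n|F|^\alpha,\qquad P(F)\ge p_j-\mu\,(a+v_j-|F|).
\end{equation}
The first inequality holds because $T_j$ is $\theta_j^2$-bilipschitz to a Euclidean ball. For the second, consider $Y:=R_j^{-1}\rho\,u_j\,\ptl_\rho$. This field has length at most $1$ on $T_j$ and is the outer unit normal on $\ptl T_j$. For large $a$ we have $u_j\le 2$, and so $\divv Y=nu_j/R_j\le\mu$. Hence $p_j=\int_{T_j}\divv Y\le P(F)+\mu|T_j\setminus F|$.

\emph{Step 2: the manifold.} Choose $\delta_j>0$, then $R_j'>R_j$, and then an increasing sequence $k_j$, so that
\begin{gather*}
6\delta_j+\gamma_n(2\delta_j)^\alpha\le 2^{-j},\qquad\omega_n\big((R_j')^n-R_j^n\big)\le\delta_j,\qquad n\omega_n(R_j')^{n-1}\le p,\\
k_j\ge(2p+a+b)/\delta_j,\qquad k_jR_j\ge 2,\qquad\sinh(k_j)/k_j>R_j'.
\end{gather*}
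Let $k:\rr\to[k_1,\infty)$ be smooth, non-decreasing and equal to $k_j$ on $[10j-4,10j+4]$. Let $N$ be $\rr\times\rr^{n-1}$ with the complete metric $dt^2+\phi(t)^2|dx|^2$, where $\phi'/\phi=k$. Its sectional curvatures lie between $-(k'+k^2)$ and $-k^2$. Since $\divv\ptl_t=(n-1)k\ge k_1$,
\begin{equation}
\label{eq:cheeger}
P(F)\ge k_1|F|\qquad\text{for every }F\subset N\text{ of finite volume}.
\end{equation}
Let $B_j(s)$ be the ball of $N$ with center $(10j,0)$ and radius $s$. The balls $B_j(4)$ are disjoint, and $B_j(4)$ is isometric to a ball in the space form of curvature $-k_j^2$.

Extend $u_j$ to a smooth non-decreasing function equal to $(1+k_j^2\rho^2)^{1/2}$ for $\rho\ge R_j'$, and replace the metric of each $B_j(4)$ by $g_{u_j}$. The metric changes only in the compact sets $T_j':=\{\rho\le R_j'\}\subset B_j(1)$, which are at distance at least $8$ from each other. The resulting manifold $M$ is therefore complete, and so it is a Hadamard manifold. We keep the notation $B_j(s)$ for the same subsets of $M$. Each $T_j$ is a closed geodesic ball of $M$, and
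\[
|T_j'\setminus T_j|\le\delta_j,\qquad P(T_j')\le p.
\]
We have $I_M(a+v_j)\le p_j$. By continuity, $I_M(a+v)\le c_na^\alpha+G(v)$ on $[0,b]$.

\emph{Step 3: a competitor lies mostly in one island.} Let $v\in[0,b]$, and let $E\subset M$ have volume $a+v$. To prove that $P(E)\ge c_na^\alpha+G(v)$ we may assume $P(E)\le p$.

On $B_j(4)\setminus T_j'$ the hyperbolic radius $s$ satisfies $\Delta s\ge k_j$. Let $\eta(s)$ be equal to $1$ for $s\le 2$, to $0$ for $s\ge 3$, and linear in between. The divergence theorem for $\eta(s)\nabla s$ on $E\setminus T_j'$ gives
\[
k_j\,|(E\cap B_j(2))\setminus T_j'|\le P(E\setminus T_j')+|E|\le 2p+a+b.
\]
Hence $|(E\cap B_j(2))\setminus T_j|\le 2\delta_j$. By the coarea formula, $H^{n-1}(E\cap\ptl B_j(s))\le 3\delta_j$ for a set of radii $s\in(1,2)$ of positive measure. Choose such a radius $s_j$ for which cutting $E$ along the sphere adds exactly this area to the perimeter on each side, as happens for almost every radius. Put $E_j:=E\cap B_j(s_j)$ and $E_0:=E\setminus\bigcup_{j\ge 1}E_j$.

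The distance in $M$ to the center of $T_j$ is convex. So Lemmas~\ref{lem:cut}(a) and \ref{lem:examples}(a) give $P(E\cap T_j)\le P(E_j)$. Cutting along one of the spheres, or along all of them, we obtain
\begin{align}
P(E\cap T_j)+P(E\setminus E_j)&\le P(E)+6\delta_j,\label{eq:one}\\
P(E_0)+\sum_{j\ge 1}P(E\cap T_j)&\le P(E)+6\sum_{j\ge 1}\delta_j\le p+1.\label{eq:all}
\end{align}
The set $E_0$ lies where the metric is that of $N$, so \eqref{eq:cheeger} gives $|E_0|\le(p+1)/k_1\le 1$. Thus the volumes $m_j:=|E\cap T_j|$ satisfy $\sum_jm_j\ge a-2$. Let $m_i$ be the largest of them. By \eqref{eq:island} and \eqref{eq:all},
\[
p+1\ge(1-o(1))\,c_n\sum_jm_j^\alpha\ge(1-o(1))\,c_n\,(a-2)\,m_i^{-1/n}.
\]
Since $p+1=(1+o(1))\,c_na^\alpha$, we conclude that $m_i\ge(1-o(1))\,a$.

\emph{Step 4: the lower bound.} Put $z:=m_i-a$, so that $-o(1)\,a\le z\le\min\{v,v_i\}$. We have $|E\setminus E_i|+2\delta_i\ge v-z$, and hence
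\[
P(E\setminus E_i)\ge\gamma_n(v-z)^\alpha-\gamma_n(2\delta_i)^\alpha.
\]
Inserting this and the second inequality of \eqref{eq:island} in \eqref{eq:one}, and using the choice of $\delta_i$, we get
\[
P(E)-c_na^\alpha\ge G(v_i)-\mu(v_i-z)+\gamma_n(v-z)^\alpha.
\]
Recall that $\mu\le\lambda$. If $z\ge 0$, the right-hand side is at least $G(z)+\gamma_n(v-z)^\alpha\ge G(v)$. If $z<0$, it is at least
\[
\gamma_n(v+|z|)^\alpha-\mu|z|\ge\gamma_nv^\alpha+|z|\,\big(\alpha\gamma_n(v+|z|)^{-1/n}-2c_na^{-1/n}\big).
\]
The last parenthesis is positive for large $a$, because $v+|z|\le o(1)\,a$. As $\gamma_nv^\alpha\ge G(v)$, in both cases $P(E)\ge c_na^\alpha+G(v)$.
\end{proof}

Let us say that a function $G:[0,1]\to\rr$ \emph{appears} in the profile of $M$ if there are $a>0$, $s>0$ and $p\in\rr$ such that
\[
I_M(a+v)=p+s\,G(v)\qquad\text{for all }v\in[0,1].
\]

\begin{theorem}
\label{th:characterization}
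Let $G:[0,1]\to\rr$ and $\alpha=(n-1)/n$.
\begin{enumerate}[\upshape(a)]
\item Let $n\ge 3$. Then $G$ appears in the profile of some $M\in\cc_n$ if and only if $G$ is non-decreasing and $\alpha$-H\"older continuous.
\item Let $n\ge 2$. Then $G$ appears in the profile of some $n$-dimensional Hadamard manifold if and only if $G$ is $\alpha$-H\"older continuous and $G(v)-\lambda v$ is non-decreasing for some $\lambda>0$.
\item For $n=2$, the condition in \textup{(b)} also characterizes the functions that appear in the profile of some $M\in\cc_2$ with $I_M(a+1)<\sup I_M$.
\end{enumerate}
In particular, in every dimension $n\ge 2$ there is a Hadamard manifold whose isoperimetric profile is not locally absolutely continuous on $(0,\infty)$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems~\ref{th:convex} and \ref{th:slope}. For the converse we may assume that $G(0)=0$ and, after multiplying by a positive number, that the H\"older constant of $G$ is as small as we wish. Then (b) follows from Theorem~\ref{th:hadamard}. So does (c), since Hadamard surfaces belong to $\cc_2$ and have unbounded profile.

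For (a), assume that the H\"older constant is at most $\eps:=\eps_n/2$. Extend $G$ by $0$ to the left of $[0,1]$ and by $G(1)$ to the right, and put
\[
J(v):=\eps\min\{v,1\}^\alpha+G(v-2).
\]
This function is non-decreasing and $J(v)\le\eps_nv^\alpha$. If $h\le 1$, the interval $[v,v+h]$ meets at most one of the intervals $(0,1)$ and $(2,3)$, so $J(v+h)-J(v)\le\eps h^\alpha=J(h)$. If $v,h\ge 1$, then $J(v+h)\le 2\eps\le J(v)+J(h)$. Thus $J$ is subadditive. Theorem~\ref{th:subadditive} provides $M\in\cc_n$ with $I_M(2+v)=\eps+G(v)$ on $[0,1]$.

Finally, consider the self-similar Cantor set in $[0,1]$ with two pieces of ratio $2^{-1/\alpha}<1/2$. Its Cantor function $S$ is non-decreasing, $\alpha$-H\"older continuous and not absolutely continuous. The last assertion follows from (b) applied to $G(v)=v+S(v)$.
\end{proof}

\begin{remark}
\label{rem:sharp}
Theorem~\ref{th:hadamard} with $G(v)=\gamma_nv^\alpha$ gives a Hadamard manifold with
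\[
I_M(a+h)-I_M(a)=\gamma_nh^\alpha\qquad\text{for }0\le h\le 1.
\]
So the exponent in \eqref{eq:main} cannot be improved at positive volumes. The equality $\gamma_n=c_n$ is the Cartan--Hadamard conjecture. It was proved for $n=2,3,4$ by Weil \cite{weil}, Kleiner \cite{kleiner} and Croke \cite{croke}. Recent preprints establish it for $n\le 9$ \cite{cgw} and for all $n$ \cite{openai}, see also \cite{adnr}. With these results, the constant $c_n$ in \eqref{eq:main} is attained at a positive volume.
\end{remark}

\begin{remark}
We can now decide on the two singular functions mentioned in \cite{ritore}. The best H\"older exponent of Minkowski's question mark function is $0.7202\ldots$, by Salem \cite{salem}. So it appears in the profile of a manifold in $\cc_3$, but of none in $\cc_n$ for $n\ge 4$. The ternary Cantor function never appears. Its best exponent $\log 2/\log 3<2/3$ excludes $n\ge 3$, and its being constant on $[1/3,2/3]$ excludes $n=2$ by Theorem~\ref{th:slope}(b).
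\end{remark}

\end{document}
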